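# A Short Proof of the PMV-Instability Theorem for Coalitional Influence in Large Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia's PMV-instability theorem determines how likely it is that a semi-random histogram of $n$ votes can be moved from one polyhedron into another with budget $B$. It implies that, under many voting rules, $B$ voters can manipulate a uniformly random election with probability $\Theta(\min\{B/\sqrt n,1\})$.

We give a short proof of the theorem for all $n$ and $B$, and for both the maximizing and the minimizing adversary. The idea is to write unstable histograms as sums of finitely many kinds of blocks of votes, each with a fixed price. Both bounds then follow by counting. The main outside tools are Hoeffding's inequality, Stirling's formula, and the Minkowski–Weyl theorem. We also derive the versions for contaminated data and for unions of polyhedra, and prove the $\Theta(\min\{B/\sqrt n,1\})$ bound by one argument for all the rules concerned.

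## 1 Introduction

Since the work of Gibbard [3] and Satterthwaite [14], it has been known that reasonable voting rules are sometimes manipulable. Much later work asks how often. For generalized scoring rules and i.i.d. votes, the critical coalition size is of order $\sqrt n$ [10, 21]. Below that size the probabilities tend to zero, and they can be smaller than the error in a normal approximation.

Xia [20] found their order of magnitude. The central result, [20, Theorem 1], concerns a *Poisson multinomial variable* (PMV), the histogram of independent votes that need not be identically distributed. It expresses the probability that a PMV is unstable through the dimensions of two cones.

The statement is simple, but its proof is long. It relies on sensitivity theorems for linear and integer programs [2] and on probability estimates from two earlier papers [18, 19]. We know of no other proof. This leads to our question:

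**Can the likelihood of instability be found by direct counting?**

### 1.1 Our Contributions

**Technical contribution: a short proof (Theorem 1).** We prove the full version of [20, Theorem 1] from two elementary lemmas.

- After conditioning, a PMV is a translate of a uniform multinomial variable. This gives the probability estimates (Lemma 2).
- Unstable histograms are sums of priced blocks and a bounded remainder. This gives the lattice point counts (Lemma 3).

Appendices A.1–A.3 contain the whole proof, including both lemmas. No result of [18, 19, 20] is used. The same lemmas handle contamination (Theorem 2).

**Applications.** Theorem 3 recovers the characterization for unions of settings, and hence for integer generalized scoring rules [20, Theorems 6 and 7]. Theorem 4 proves the $\Theta(\min\{B/\sqrt n,1\})$ bound for every such rule with three viable alternatives. It contains [20, Theorem 3], whose original proof constructs manipulations rule by rule.

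## 2 Preliminaries

Let $\mathbb N=\{0,1,2,\dots\}$. We write $|x|$ for the $L_1$ norm, use it for all distances, and call it the *size* of a nonnegative vector.

Implicit constants may depend on the fixed data of a statement, but never on $n$, $B$, or the adversary's choice. The notation $\exp(-\Theta(n))$ means a quantity between $C^{-1}e^{-Cn}$ and $Ce^{-n/C}$ for some constant $C$.

**Voting rules.** With $m\ge3$ alternatives there are $q=m!$ rankings. The *histogram* $x\in\mathbb N^q$ of a profile counts the votes for each ranking. In an *integer generalized scoring rule* (int-GSR), the winner depends only on the signs of $h_1\cdot x,\dots,h_K\cdot x$ for fixed integer vectors $h_j$. We take these vectors nonzero and pairwise nonparallel. The definition extends to real $x$.

Examples are integer positional scoring rules, STV, ranked pairs, Schulze, maximin, and Copeland, with lexicographic tie-breaking.

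**Coalitional manipulation and margin of victory.** A profile satisfies MoV with budget $B$ if at most $B$ voters can change the winner by changing their votes. It satisfies CM if this can be done by voters who all prefer the new winner to the old one.

**Standard facts.**

- **(F1) Hoeffding's inequality [6].** A sum of $n$ independent $[0,1]$-valued variables differs from its mean by $t$ or more with probability at most $2e^{-2t^2/n}$.
- **(F2) Poisson probabilities.** A Poisson variable with large mean $\eta$ takes each value with probability $O(\eta^{-1/2})$. It takes each integer value within $O(\sqrt\eta)$ of $\eta$ with probability $\Theta(\eta^{-1/2})$. Both follow from Stirling's formula.
- **(F3) Minkowski–Weyl [15, Chapters 7–8].** A polyhedron $\{z:Az\le b\}$ is the sum of a bounded set and the cone $\{z:Az\le0\}$. If $A$ is rational, finitely many integer vectors generate this cone.
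- **(F4) Linear algebra.** On an affine subspace of dimension $d$, some $d$ coordinates determine all the others.

## 3 The $(\Pi,\psi)$-Semi-Random Model

We use the model of [20]. Let $\Pi$ be a nonempty closed set of distributions on $\{1,\dots,q\}$, with all probabilities at least some $\epsilon>0$. Its convex hull $\mathrm{CH}(\Pi)$ is compact.

An adversary selects $\vec\pi=(\pi_1,\dots,\pi_n)\in\Pi^n$. Votes are drawn independently from these distributions. Their histogram is the PMV $X$, with mean $n\mu$, where $\mu=\frac1n\sum_j\pi_j$. A second adversary may then alter up to $\psi n$ votes.

We say that $\vec\pi$ *tracks* $\pi$ if $|n\mu-n\pi|\le q$. Every $\vec\pi$ tracks its own $\mu\in\mathrm{CH}(\Pi)$. Conversely, every $\pi\in\mathrm{CH}(\Pi)$ is tracked by some $\vec\pi\in\Pi^n$. To see this, write $\pi$ as a mixture of at most $q$ members of $\Pi$ by Carathéodory's theorem, and round the weights to multiples of $1/n$ with sum $1$.

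## 4 Coalitional Influence as PMV-Instability

**Definition 1 (Instability setting [20]).** A setting consists of:

- source and target polyhedra $\mathcal H_S=\{x:A_Sx\le b_S\}$ and $\mathcal H_T=\{x:A_Tx\le b_T\}$ in $\mathbb R^q$, with integer matrices and real right-hand sides;
- a rational $q\times k$ matrix $\mathbf O$, whose columns are the *vote operations*;
- a cost vector $c\in\mathbb R_{\ge0}^k$.

The set of *unstable histograms* of size $n$ for budget $B$ is
$$\mathcal U_{n,B}=\{x\in\mathbb N^q\cap\mathcal H_S:\ |x|=n,\ \ x+\mathbf Oo\in\mathcal H_T\text{ for some }o\in\mathbb N^k\text{ with }c\cdot o\le B\}.$$

**Lemma 1 (cf. [20, Lemma 1]).** *Under an int-GSR, the histograms satisfying CM form the union of the sets $\mathcal U_{n,B}$ of finitely many fixed settings. The same holds for MoV.*

*Proof.* For a sign vector $t$, define $\mathcal H^t$ by $x\ge0$ and by $h_j\cdot x\ge1$, $=0$, or $\le-1$, according to $t_j$. For sign vectors $t,t'$ with different winners $a,b$, let the setting $(t,t')$ have source $\mathcal H^t$ and target $\mathcal H^{t'}$. Its operations, each of cost $1$, are the vectors $e_{R'}-e_R$ that replace a vote $R$ by a vote $R'$. For CM we allow only $R$ with $b\succ_Ra$.

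Every successful coalition gives a solution in one of these settings. Conversely, let $x'=x+\mathbf Oo$ be a solution. Then $x'$ is a histogram of size $n$. It falls short of $x$ only at allowed rankings, and by at most $B$ in total. So at most $B$ eligible voters can turn $x$ into $x'$. ∎

## 5 Solving the PMV-Instability Problem

### 5.1 The $\psi=0$ Case

**Intuitions.** A PMV is spread over about $(\sqrt n)^{q-1}$ lattice points near its mean, so we count the unstable ones. We can pass between unstable histograms by exchanging blocks of votes. A direction that uses only free blocks allows about $\sqrt n$ steps. A direction that needs priced blocks allows about $\min\{B+1,\sqrt n\}$ steps.

**Notation.** For $\beta\in[0,\infty]$, let
$$\mathcal C_\beta=\{x\in\mathbb R^q:\ A_Sx\le0,\ \ A_T(x+\mathbf Oo)\le0\text{ for some }o\in\mathbb R_{\ge0}^k\text{ with }c\cdot o\le\beta\}.$$
This set is a projection of a polyhedron, so it is closed. It grows with $\beta$, and $\mathcal C_{\beta n}=n\,\mathcal C_\beta$.

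The sets $\mathcal C_0\subseteq\mathcal C_\infty$ are convex cones. Let $L_0\subseteq L_\infty$ be their linear spans, of dimensions $d_0$ and $d_\infty$. Put $d_\Delta=d_\infty-d_0$ and
$$\Phi(n,B)=\frac{\min\{B+1,\sqrt n\}^{d_\Delta}}{(\sqrt n)^{q-d_0}}.$$
For $B\ge\sqrt n$, this equals $(\sqrt n)^{d_\infty-q}$.

Let $\operatorname{opt}$ be either $\sup$ or $\inf$. For $\sup$, call a set *active* if it meets $\mathrm{CH}(\Pi)$. For $\inf$, call it *active* if it contains $\mathrm{CH}(\Pi)$. Let $\tau=\inf\{\beta:\mathcal C_\beta\text{ is active}\}$.

**Theorem 1 (PMV-instability [20, Theorem 1, full version]).** *Fix $\Pi$, a setting, and $\operatorname{opt}$. Let $n\ge1$ and $B\ge0$. If $\mathcal U_{n,B}=\emptyset$, then*
$$\operatorname{opt}_{\vec\pi\in\Pi^n}\Pr(X\in\mathcal U_{n,B})$$
*is $0$. Otherwise it is given by the following table, where $\gamma$ denotes a positive constant.*

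| Case | Condition | Likelihood |
|---|---|---|
| Exponential | $\mathcal C_\infty$ is inactive | $\exp(-\Theta(n))$ |
| Transition at $\Theta(\sqrt n)$ | $\mathcal C_0$ is active | $\Theta(\Phi(n,B))$ |
| Transition at $\Theta(n)$, below | neither of the first two, and $B\le\gamma n$ with $\gamma<\tau$ | $\exp(-\Theta(n))$ |
| Transition at $\Theta(n)$, above | neither of the first two, and $B\ge\gamma n$ with $\gamma>\tau$ | $\Theta((\sqrt n)^{d_\infty-q})$ |

**Relation to the original statement.** Two points in the printed statement need care.

First, [20] defines operations as real vectors, although its proof uses their rationality and its applications use integer vectors. Rationality cannot be dropped. Take $\Pi=\{(\frac12,\frac12)\}$, $\mathcal H_S=\mathbb R^2$, $\mathcal H_T=\{x_1=x_2\}$, and the single operation $(\sqrt2,-\sqrt2)$ of cost $1$. For even $n$, only $(n/2,n/2)$ is unstable. The likelihood is thus $\Theta(1/\sqrt n)$, while $\Phi(n,\sqrt n)=1$.

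Second, the table for $\inf$ in the appendix of [20] prints its two containment conditions negated. We use the conditions from the proof there, which agree with those for $\sup$ when $\Pi$ is a singleton.

**Proof sketch.** Every unstable histogram is a bounded remainder plus blocks of total price at most $B$. Hence $\mathcal U_{n,B}$ lies close to $\mathcal C_B$. It is also covered by $O(1)$ translates of $L_\infty$ and by $O((B+1)^{d_\Delta})$ translates of $L_0$. These facts give the upper bounds.

For the lower bounds, start from a cheapest unstable histogram whose size is congruent to $n$ modulo the block size. Then count the affordable ways to fill it up with blocks. The complete proof is in Appendices A.1–A.3. □

### 5.2 The $\psi>0$ Case

The second adversary can make $X$ unstable exactly when $\operatorname{dist}(X,\mathcal U_{n,B})\le2\psi n$. Let $\mathcal Y$ be the set of probability vectors in $\mathcal C_0$, and let $\mathcal N=\{x:\operatorname{dist}(x,\mathcal Y)\le2\psi\}$.

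**Theorem 2 (cf. [20, Theorem 2]).** *Fix also $\psi>0$ and $C>0$. For $0\le B\le C\sqrt n$,*
$$\operatorname{opt}_{\vec\pi\in\Pi^n}\Pr\big(\operatorname{dist}(X,\mathcal U_{n,B})\le2\psi n\big)=\begin{cases}0&\text{if }\mathcal U_{n,B}=\emptyset,\\ \exp(-\Theta(n))&\text{if }\mathcal U_{n,B}\ne\emptyset\text{ and }\mathcal N\text{ is inactive},\\ \Theta(1)&\text{otherwise.}\end{cases}$$

As in the proof in [20], only nonnegative points of $\mathcal C_0$ count. For $\inf$, the appendix of [20] repeats the condition for $\sup$, whereas containment is needed. Theorem 2 is proved in Appendix A.4.

## 6 Applications: Semi-Random Coalitional Influence

**The first application** concerns finitely many settings, indexed by $i$. For $\pi\in\mathrm{CH}(\Pi)$, put
$$\varphi(\pi)=\max\{\Phi^i(n,B):\ \mathcal U^i_{n,B}\ne\emptyset,\ \pi\in\mathcal C_0^i\},$$
with $\max\emptyset=0$. Let $\varphi^*=\operatorname{opt}_{\pi\in\mathrm{CH}(\Pi)}\varphi(\pi)$.

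**Theorem 3 (Unions [20, Theorem 7]).** *There is $\gamma>0$ such that, whenever $B\le\gamma n$ and some $\mathcal U^i_{n,B}$ is nonempty,*
$$\operatorname{opt}_{\vec\pi\in\Pi^n}\Pr\Big(X\in\bigcup\nolimits_i\mathcal U^i_{n,B}\Big)=\begin{cases}\Theta(\varphi^*)&\text{if }\varphi^*>0,\\ \exp(-\Theta(n))&\text{if }\varphi^*=0.\end{cases}$$

By Lemma 1, this describes CM and MoV under every int-GSR, which gives [20, Theorem 6]. The proof is in Appendix B.1.

**The second application** identifies the exponent. Call an alternative *viable at $\pi$* if every neighborhood of $\pi$ in $\mathbb R^q$ contains a nonempty open set on which it wins.

**Theorem 4 (Three viable alternatives).** *Fix an int-GSR, and let $B\ge1$. For $\psi=0$, the supremum over $\Pi^n$ of the likelihood of CM, and that of MoV, is $O(\min\{B/\sqrt n,1\})$.*

*Suppose that three alternatives are viable at some $\pi\in\mathrm{CH}(\Pi)$. Then, for all large $n$, both suprema are $\Theta(\min\{B/\sqrt n,1\})$ for $\psi=0$, and $\Theta(1)$ for fixed $\psi>0$.*

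**Proof sketch.** A boundary between two winners that no voter can profitably cross must be a threshold on their pairwise comparison. A Condorcet cycle shows that some boundary is not of this kind. At that boundary, $d_0=q-1$ and $d_\infty=q$. The complete proof is in Appendix B.2. □

**Corollary 1 ([20, Theorem 3]).** *The tight bounds of Theorem 4 hold for all rules listed in Section 2 whenever $\mathrm{CH}(\Pi)$ contains the uniform distribution.*

*Proof.* Add the same small weight to every ranking that puts $a$ first, starting from the uniform distribution. Then $a$ has the strictly highest positional score and is a strict Condorcet winner. It also has the strictly highest plurality score in every subset containing it. These conditions are open, and they make $a$ win under each listed rule. So every alternative is viable. ∎

## 7 Related Work and Discussions

Theorems 1–3 and Corollary 1 are due to Xia [20]. The table compares the proofs.

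| Step | In [20] | Here |
|---|---|---|
| Probability estimates | Imported from [18, 19], then combined with two Bayesian network representations | One conditioning argument |
| Upper count | Implicit equalities, a three-part partition of coordinates, and LP sensitivity | Count blocks modulo $L_0$ |
| Lower count | Two constructions of separated real grids, rounded using [2] | One construction, integral from the start |
| Voting rules | Explicit profiles for each family of rules | One boundary argument |

**Likelihood of coalitional influence.** Mossel, Procaccia, and Rácz [10] analyzed the window $B=\Theta(\sqrt n)$. Xia introduced vote operations in [17] and used generator representations of polyhedra to treat the case $B=0$ in [19]. Quantitative Gibbard–Satterthwaite theorems [7, 11] cover far more rules than Theorem 4, with weaker bounds. Karabekyan and Karpov [8] obtain leading constants for particular three-candidate rules by counting lattice points along boundaries.

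**Origins of the tools.** Extracting a common component from independent summands is a version of Bernoulli part extraction; see [5]. Representing a multinomial by conditioned Poisson variables is classical. Using (F4) to bound the probability of a subspace is Odlyzko's argument [12]. Another pointwise upper bound for PMVs appears in [1, Proposition 5.21].

Rounding down the coefficients of integer generators is the standard argument behind Gordan's lemma and the finite generation of integer points in polyhedra [4], [15, Chapter 16].

Lemma 4 follows the idea of Saari's geometric treatment of the Gibbard–Satterthwaite theorem through boundary normals [13], as described in [16, Section 6]. It also uses a local form of McGarvey's theorem [9].

**Technical novelty.** The simplification comes from decomposing histograms and operations together, before imposing the size and budget constraints. The resulting blocks depend on neither $n$ nor $B$. Giving them a common size reduces every integrality question to one choice per residue class.

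## 8 Summary and Future Work

The PMV-instability theorem follows from one decomposition of the randomness and one decomposition of the unstable histograms. We have not repeated the applications in [20] to control, bribery, and manipulation for the loser. As in [20], the window $B=(\tau+o(1))n$ and the dependence of the constants on $q$ are left open.

## A Materials for Section 5

In proving Theorems 1–3, we may assume that $n$ exceeds a constant independent of $B$. Indeed, every histogram of size $n$ has probability at least $\epsilon^n$, and $n^{-q/2}\le\Phi\le1$, so bounded values of $n$ affect only the constants. The bound $\epsilon^n$ also proves every exponential lower bound.

### A.1 Two Estimates for PMVs

**Lemma 2.** *For large $n$, uniformly over $\vec\pi\in\Pi^n$:*

**(a)** *If a linear subspace $L$ of dimension $d$ contains a probability vector, then $\Pr(X\in y+L)=O((\sqrt n)^{d-q})$, uniformly in $y\in\mathbb R^q$.*

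**(b)** *If an integer vector $x$ has coordinate sum $n$ and $|x-n\mu|=O(\sqrt n)$, then $\Pr(X=x)=\Omega((\sqrt n)^{1-q})$.*

*Proof.* Decrease $\epsilon$ so that $q\epsilon<1$. Independently for each $j$, call voter $j$ *uniform* with probability $q\epsilon$. A uniform voter votes uniformly at random. Any other voter $j$ uses the distribution $(\pi_j-\epsilon\mathbf 1)/(1-q\epsilon)$. Overall, vote $j$ has distribution $\pi_j$.

Let $N$ be the number of uniform voters and $Y$ the histogram of the others. By (F1), $N\ge q\epsilon n/2$ except with probability $\exp(-\Omega(n))$.

Given $(N,Y)$, the vector $X-Y$ is uniform multinomial. Its law is that of a vector $W$ of $q$ independent Poisson variables of mean $N/q$, conditioned on having sum $N$. That sum is Poisson with mean $N$. So by (F2), for $N\ge q\epsilon n/2$ and any set $S$ of vectors with coordinate sum $N$,
$$\Pr(X-Y\in S\mid N,Y)=\Theta(\sqrt n)\cdot\Pr(W\in S).\tag{1}$$

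(a) The points of $y-Y+L$ with coordinate sum $N$ form an affine subspace $S$ of dimension $d-1$. By (F4), some $d-1$ coordinates determine the other $q-d+1$ on $S$. Independence and (F2) give $\Pr(W\in S)=O((\sqrt n)^{d-1-q})$. Apply (1) and average over $(N,Y)$.

(b) The vector $Z=Y+(N/q)\mathbf 1$ is a sum of $n$ independent vectors in $[0,1]^q$, and its mean is $n\mu$. Each coordinate has variance at most $n/4$, so $\mathbb E|Z-n\mu|\le q\sqrt n/2$. By Markov's inequality, with probability at least $1/4$ we have both $|Z-n\mu|\le q\sqrt n$ and $N\ge q\epsilon n/2$.

On this event, $x-Y$ has coordinate sum $N$, and its distance from $(N/q)\mathbf 1$ is $|x-Z|=O(\sqrt n)$. Hence $\Pr(W=x-Y)=\Omega((\sqrt n)^{-q})$ by (F2). Apply (1) again. ∎

### A.2 Priced Blocks

**Lemma 3.** *Every setting has a finite set $F\subseteq\mathbb Z^q$ and blocks $g_1,\dots,g_s\in\mathbb N^q$, of a common size $D\ge1$ and with prices $p_1,\dots,p_s\ge0$, such that:*

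**(a)** *The nonnegative points of $\mathcal C_\beta$ are exactly the sums $\sum_i\lambda_ig_i$ with real $\lambda\ge0$ and $p\cdot\lambda\le\beta$.*

**(b)** *If $x\in\mathcal U_{n,B}$, then $x+g_i\in\mathcal U_{n+D,B+p_i}$.*

**(c)** *Every $x\in\mathcal U_{n,B}$ equals $f+\sum_i\nu_ig_i$ for some $f\in F$ and $\nu\in\mathbb N^s$ with $p\cdot\nu\le B$.*

**(d)** *If $\mathcal C_\infty$ meets $\mathrm{CH}(\Pi)$, the blocks span $L_\infty$. If $\mathcal C_0$ meets $\mathrm{CH}(\Pi)$, the free blocks, meaning those of price $0$, span $L_0$.*

*Proof.* Apply (F3) to
$$\mathcal P=\{(x,o)\in\mathbb R_{\ge0}^{q+k}:\ x\in\mathcal H_S,\ x+\mathbf Oo\in\mathcal H_T\}.$$
This gives $\mathcal P=\mathcal Q+\mathcal K$, where $\mathcal Q\subseteq\mathcal P$ is bounded and $\mathcal K$ is defined by the same inequalities with zero right-hand sides. Choose finitely many integer generators $(g_i,o_i)$ of $\mathcal K$.

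Discard the generators with $g_i=0$. Removing them from a nonnegative combination preserves $x$ and does not raise the cost. Multiply the others by positive integers so that all $g_i$ have the same size $D$, and set $p_i=c\cdot o_i$.

Part (a) is now the definition of $\mathcal C_\beta$. Part (b) holds because adding $(g_i,o_i)$ to an integer point of $\mathcal P$ gives another one.

For (c), the decomposition $\mathcal Q+\mathcal K$ gives $x=v+\sum_i\lambda_ig_i$ with $v$ bounded, $\lambda\ge0$, and $p\cdot\lambda\le B$. Take $\nu_i=\lfloor\lambda_i\rfloor$. The remainder is an integer vector of bounded norm, so it lies in a fixed finite set.

For (d), let $\pi\in\mathrm{CH}(\Pi)$ lie in the cone in question. Since $\pi$ is strictly positive, any point $y$ of the cone is a difference $(y+t\pi)-t\pi$ of two nonnegative points of the cone, for large $t$. Now use (a). ∎

**Seeds.** For each residue class modulo $D$, consider the integer points $(x,o)\in\mathcal P$ with $|x|$ in that class. If there are any, fix one of least cost and call its histogram the *seed* of the class. The minimum exists because $c\cdot o$ takes only finitely many values below any bound.

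There are at most $D$ seeds. So if $\mathcal U_{n,B}\ne\emptyset$, the class of $n$ has a seed $x_0$, of cost $B_0$, with
$$x_0\in\mathcal U_{|x_0|,B_0},\qquad |x_0|\equiv n\pmod D,\qquad B_0\le B,\qquad |x_0|+B_0=O(1).\tag{2}$$

### A.3 Proof of Theorem 1

We first bound $P=\Pr(X\in\mathcal U_{n,B})$ for an individual $\vec\pi\in\Pi^n$.

**Claim 1 (Exponential upper bound).** *Fix $\beta\in[0,\infty]$ and $\delta>0$. If $B\le\beta n$ and $\operatorname{dist}(\mu,\mathcal C_\beta)\ge\delta$, then $P=\exp(-\Omega(n))$.*

*Proof.* By Lemma 3(a,c), every unstable histogram is within $O(1)$ of $n\,\mathcal C_\beta$. It is therefore at least $\delta n-O(1)$ away from $n\mu$. Apply (F1) to each coordinate. ∎

**Claim 2 (Polynomial upper bounds).** *If $\mathcal C_\infty$ meets $\mathrm{CH}(\Pi)$, then $P=O((\sqrt n)^{d_\infty-q})$. If $\mathcal C_0$ meets $\mathrm{CH}(\Pi)$, then $P=O(\Phi(n,B))$.*

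*Proof.* Lemma 3(c) gives $\mathcal U_{n,B}\subseteq F+L_\infty$, so the first bound follows from Lemma 2(a).

For the second, $L_0$ is spanned by integer vectors by Lemma 3(d), so it is the kernel of an integer matrix $E$. Write an unstable histogram as $x=f+\sum_i\nu_ig_i$ as in Lemma 3(c). The free blocks lie in the kernel, so
$$E(x-f)=\sum_{i:\,p_i>0}\nu_i\,Eg_i.$$
This is an integer vector of norm $O(B)$ in the space $EL_\infty$, which has dimension $d_\Delta$. By (F4), it takes $O((B+1)^{d_\Delta})$ values.

Thus $O((B+1)^{d_\Delta})$ translates of $L_0$ cover $\mathcal U_{n,B}$. Lemma 2(a) gives $P=O((B+1)^{d_\Delta}(\sqrt n)^{d_0-q})$. The smaller of this bound and the first is $O(\Phi(n,B))$. ∎

**Claim 3 (Polynomial lower bound).** *Fix $\beta\in[0,\infty)$. Suppose that $\mathcal U_{n,B}\ne\emptyset$ and that $\vec\pi$ tracks some $\pi\in\mathrm{CH}(\Pi)\cap\mathcal C_\beta$. If $\beta=0$, or if $B\ge\gamma n$ for a constant $\gamma>\beta$, then $P=\Omega(\Phi(n,B))$, uniformly in $\pi$.*

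*Proof.* We build one unstable histogram near $n\pi$, leaving room for about $q\sqrt n$ more blocks, and then count the ways to complete it.

Take the seed in (2). By Lemma 3(a), write $\pi=\sum_i\lambda_ig_i$ with $\lambda\ge0$ and $p\cdot\lambda\le\beta$. Set
$$n'=n-|x_0|-qD\sqrt n,\qquad z=x_0+\sum_i\lfloor n'\lambda_i\rfloor g_i.$$
Then $|z-n\pi|=O(\sqrt n)$, and $z\in\mathcal U_{|z|,B_0+\beta n}$ by Lemma 3(b). By (2), $M=(n-|z|)/D$ is an integer. It satisfies $q\sqrt n\le M\le q\sqrt n+O(1)$.

By Lemma 3(d), we may number the blocks so that $g_1,\dots,g_{d_\infty}$ form a basis of $L_\infty$. If $\beta=0$, we also arrange that the first $d_0\ge1$ of them are free.

Choose integers $\kappa_2,\dots,\kappa_{d_\infty}\in[0,\sqrt n]$, and let $\kappa_1=M-\sum_{i\ge2}\kappa_i\ge0$. The histograms
$$z+\sum_{i\le d_\infty}\kappa_ig_i$$
are distinct, have size $n$, and lie within $O(\sqrt n)$ of $n\mu$. Each has probability $\Omega((\sqrt n)^{1-q})$ by Lemma 2(b). By Lemma 3(b), such a histogram belongs to $\mathcal U_{n,B}$ whenever
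$$\sum_i\kappa_ip_i\le B-B_0-\beta n.\tag{3}$$

If $B\ge\gamma n$ with $\gamma>\beta$, the left side of (3) is $O(\sqrt n)$ and the right side is $\Omega(n)$. All choices then qualify, and there are at least $(\sqrt n)^{d_\infty-1}$ of them.

If $\beta=0$, then (3) holds provided that, for every $i>d_0$,
$$\kappa_i\le t:=\min\Big\{\sqrt n,\ \frac{B-B_0}{1+\sum_jp_j}\Big\}.$$
Since $B_0\le B$ and $B_0=O(1)$, we have $\lfloor t\rfloor+1=\Omega(\min\{B+1,\sqrt n\})$. Hence $\Omega((\sqrt n)^{d_0-1}\min\{B+1,\sqrt n\}^{d_\Delta})$ choices qualify.

In both cases, multiplying the count by $\Omega((\sqrt n)^{1-q})$ gives $\Omega(\Phi(n,B))$. ∎

**Passing to the adversary.** Let $S$ be a fixed closed set. Section 3 and the compactness of $\mathrm{CH}(\Pi)$ give two observations.

- **(A)** If $S$ is active, then some $\vec\pi$ (for $\sup$), or every $\vec\pi$ (for $\inf$), tracks a point of $\mathrm{CH}(\Pi)\cap S$.
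- **(I)** If $S$ is inactive, there is $\delta>0$ such that, for large $n$, every $\vec\pi$ (for $\sup$), or some $\vec\pi$ (for $\inf$), has $\operatorname{dist}(\mu,S)\ge\delta$. For $\inf$, track a fixed point of $\mathrm{CH}(\Pi)\setminus S$.

The zero case of the theorem is immediate. The four rows of the table follow in order.

1. If $\mathcal C_\infty$ is inactive, use (I) and Claim 1 with $\beta=\infty$.
2. If $\mathcal C_0$ is active, use Claim 2 for the upper bound. Use (A) and Claim 3 with $\beta=0$ for the lower bound.
3. If $B\le\gamma n$ with $\gamma<\tau$, then $\mathcal C_\gamma$ is inactive. Use (I) and Claim 1 with $\beta=\gamma$.
4. If $B\ge\gamma n$ with $\gamma>\tau$, fix $\beta\in(\tau,\gamma)$. Then $\mathcal C_\beta$ is active. Use Claim 2 for the upper bound, and (A) and Claim 3 for the lower bound.

This proves Theorem 1. ∎

### A.4 Proof of Theorem 2

Assume $\mathcal U_{n,B}\ne\emptyset$. By Lemma 3(c), every unstable histogram is within $O(\sqrt n)$ of a sum of free blocks. Rescaling that sum to size $n$ shows that the histogram is within $O(\sqrt n)$ of $n\mathcal Y$. The event in the theorem therefore puts $X$ within $O(\sqrt n)$ of $n\mathcal N$. If $\mathcal N$ is inactive, (I) and (F1) give the exponential bound.

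Suppose $\mathcal N$ is active. By (A), we may assume that $|n\mu-ny|\le2\psi n+q$ for some $y\in\mathcal Y$. Write $y=\sum_i\lambda_ig_i$ using free blocks. Fill $x_0+\sum_i\lfloor(n-|x_0|)\lambda_i\rfloor g_i$ up to size $n$ with $O(1)$ free blocks. This gives $z\in\mathcal U_{n,B}$ with $|z-ny|=O(1)$.

Let $v=n\mu+(z-n\mu)/\sqrt n$. Its coordinate sum is $n$, and
$$|v-n\mu|\le2\sqrt n,\qquad |v-z|\le2\psi n-2\psi\sqrt n+O(1).$$
There are $\Omega((\sqrt n)^{q-1})$ integer vectors with coordinate sum $n$ within $\psi\sqrt n$ of $v$. All are within $2\psi n$ of $z$, and their total probability is $\Omega(1)$ by Lemma 2(b). ∎

## B Materials for Section 6

### B.1 Proof of Theorem 3

The polynomial lower bounds follow from Claim 3 with $\beta=0$. For $\sup$, track a maximizer of $\varphi$. For $\inf$, apply the claim to each $\vec\pi$ with $\pi=\mu$.

For the upper bounds we sum over the settings with $\mathcal U^i_{n,B}\ne\emptyset$. By Lemma 3(a), every nonnegative point of $\mathcal C^i_\gamma$ is within $O(\gamma)$ of $\mathcal C^i_0$. So a compact set of distributions that misses $\mathcal C_0^i$ also misses $\mathcal C_\gamma^i$ for small $\gamma>0$.

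For $\sup$, a setting whose cone $\mathcal C_0^i$ meets $\mathrm{CH}(\Pi)$ contributes $O(\varphi^*)$ by Claim 2. For small $\gamma$, every other setting contributes $\exp(-\Omega(n))$ by Claim 1.

For $\inf$, the value $\varphi(\pi)$ depends on $\pi$ only through the set $\{i:\pi\in\mathcal C_0^i\}$. Fix one representative for each such set that occurs. Choose $\gamma$ so small that a representative outside $\mathcal C_0^i$ is also outside $\mathcal C_\gamma^i$.

Given $n$ and $B$, track a representative $\pi$ that minimizes $\varphi$. Settings with $\pi\in\mathcal C_0^i$ contribute $O(\varphi^*)$ by Claim 2. The others contribute $\exp(-\Omega(n))$ by Claim 1. ∎

### B.2 Proof of Theorem 4

**Upper bound.** We may assume that $B\le\sqrt n$ and that $n$ is large. In each setting $(t,t')$ of Lemma 1, the two sign vectors differ in some position $j$. Hence $h_j\cdot x=0$ on $\mathcal C_0$, and $d_0\le q-1$. Since $d_\Delta\le q-d_0$,
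$$\Phi(n,B)\le\min\{(B+1)/\sqrt n,1\}^{q-d_0}=O(B/\sqrt n).$$
Theorem 3 gives the bound.

**A manipulable boundary.** For the lower bounds it suffices to treat CM. Let $V$ be an open ball around $\pi$ that lies in the positive orthant and meets only those hyperplanes $h_j\cdot x=0$ that contain $\pi$.

A *wall point* is a point of $V$ on exactly one of these hyperplanes. Its normal $h=\pm h_j$ may have either orientation. The vector $h$ is not constant, because $h\ne0$ and $h\cdot\pi=0$.

**Lemma 4.** *There is a wall point, with winner $a$ just on the positive side of $h$ and winner $b\ne a$ just on the negative side, such that $b\succ_Ra$ and $h_{R'}<h_R$ for some rankings $R,R'$.*

*Proof.* Let $x[a\succ b]$ be the total weight in $x$ of the rankings that prefer $a$ to $b$. Define the linear forms
$$\ell_{ab}(x)=x[a\succ b]-\pi[a\succ b]\,(\mathbf 1\cdot x)=-\ell_{ba}(x).$$
Call $x\in V$ *generic* if all $h_j\cdot x$ and all $\ell_{ab}(x)$ are nonzero. A generic point defines a tournament, with $a\to b$ when $\ell_{ab}(x)>0$.

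Every tournament arises. Indeed, all $\ell_{ab}$ vanish at $\pi$. Moving a little weight between two rankings that differ by an adjacent swap of $a$ and $b$ changes the form of that pair only. A further small perturbation makes the point generic.

Suppose the lemma fails, and consider a wall point with different winners $a$ and $b$ on its positive and negative sides. Using both orientations, we get $h_R=\min h$ whenever $b\succ_Ra$, and $h_R=\max h$ whenever $a\succ_Rb$. Since $h\cdot\pi=0$, it follows that $h$ is a positive multiple of $\ell_{ab}$. This implies:

> **(∗)** Let $x,y$ be generic, and let $a$ win at $x$. If every edge leaving $a$ at $x$ is also present at $y$, then $a$ wins at $y$.

To prove (∗), perturb $y$ slightly so that the segment from $x$ to $y$ meets the hyperplanes only in wall points. If the winner changes from $a$ to some $b$ across one of them, then $\ell_{ab}$ changes from positive to negative there. By linearity, $\ell_{ab}(x)>0>\ell_{ab}(y)$, contrary to the assumption.

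At least three alternatives win at generic points. Choose a generic $x$ whose tournament has a directed cycle through all such alternatives. Let $a$ win at $x$, and let $b$ precede $a$ on the cycle. Choose a generic $y$ with the same edges at $a$, in which $b$ beats everyone.

By (∗), $a$ wins at $y$. By (∗) applied from a generic point where $b$ wins, $b$ also wins at $y$. This is a contradiction. ∎

**Dimensions.** Let $y$ be the wall point of Lemma 4, rescaled to size $1$. Let $t^0$ be its sign vector, and let $t^+,t^-$ be the sign vectors on its two sides. Put $u=e_{R'}-e_R$, so that $h\cdot u<0$.

In any setting of Lemma 1 formed from two of these three sign vectors, $\mathcal C_0$ contains $\pi$ by the choice of $V$. It also contains a neighborhood of $y$ in the hyperplane $h\cdot x=0$. Thus $d_0=q-1$.

In the setting $(t^+,t^-)$, the operation $u$ is allowed. Every point near $y$ with $h\cdot x>0$ reaches the hyperplane after adding a small positive multiple of $u$, and so lies in $\mathcal C_\infty$. Thus $d_\infty=q$ in this setting.

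**Two or more manipulators.** For large $n$, every integer vector within $O(1)$ of $ny$ is strictly positive and has sign vector $t^+$, $t^0$, or $t^-$. Round $ny$ to a histogram of size $n$ and add a bounded integer multiple of $u$ to obtain $x$ with
$$h\cdot x>0\ge h\cdot(x+u).$$
Then $x$ has sign vector $t^+$ and $x+2u$ has sign vector $t^-$. So $\mathcal U_{n,2}\ne\emptyset$ in the setting $(t^+,t^-)$. Theorem 1 gives $\Omega(\min\{B/\sqrt n,1\})$ for all $B\ge2$.

**One manipulator.** Let $w$ be the winner at $x+u$.

- If $w=b$, the step from $x$ to $x+u$ is a manipulation.
- If $w=a$, the step from $x+u$ to $x+2u$ is a manipulation.
- Otherwise $x+u$ has sign vector $t^0$. A voter who ranks $w$ last can switch to a ranking with a different value of $h$. This elects $a$ or $b$, so it is a manipulation.

Hence, for each large $n$, one of the finitely many settings formed from $t^+,t^0,t^-$ has $\mathcal U_{n,1}\ne\emptyset$. Theorem 1 gives $\Omega(1/\sqrt n)$, which covers $1\le B<2$.

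Finally, for $\psi>0$, Theorem 2 applied to the same setting gives $\Theta(1)$ at $B=1$. Monotonicity in $B$ extends this to all $B\ge1$. ∎
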